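\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\upshape(\alph*)}
\numberwithin{equation}{subsection}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Notation}[equation]{Notation}
\newtheorem{Example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Conclusion}[equation]{Conclusion}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\vin}{\mathrm{in}}
\newcommand{\vout}{\mathrm{out}}

\begin{document}

\title[Mixed states and the size of quantum automata]{Mixed states, counter machines and the size of quantum automata}
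\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A one-way quantum finite automaton with $n$ states and bounded error has an equivalent deterministic automaton with $2^{O(n^{2})}$ states. We prove that this bound is optimal over a two-letter alphabet, for every positive error bound, and even for simulation by nondeterministic automata. The largest separation stated before was $2^{\Omega(n\log n)}$.

The proof combines a recursive unitary fingerprint of $\Omega(d^{2})$ bits in dimension $d$ with a verifier for counter machines that runs on the memory occupied by the fingerprint.
\end{abstract}

\subjclass[2020]{Primary: 68Q45, 68Q12; Secondary: 20M35, 60B20}
\keywords{Quantum finite automata, mixed states, state complexity, monoids of contractions, fingerprinting}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines, up to a constant in the exponent, how many states a finite automaton can save by being quantum.

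\subsection{Quantum automata and succinctness}

One-way \emph{quantum finite automata} (QFAs) with bounded error recognize only regular languages. Their advantage over deterministic and nondeterministic finite automata (DFAs and NFAs) is their size. See \cite{AY} for a survey.

For automata with \emph{pure} states this advantage is understood. Ambainis and Freivalds \cite{AF} showed that $n$ such states can be simulated by $2^{O(n)}$ deterministic states, and that $2^{\Omega(n)}$ are sometimes needed, already over one letter.

General QFAs have \emph{mixed} states. A density matrix has about $n^{2}$ real parameters, and the upper bound becomes $2^{O(n^{2})}$, see \cite[Theorem 4.6]{AY}. Freivalds, Ozols and Man\v{c}inska \cite{FOM} obtained the lower bound $2^{\Omega(n\log n)}$ over an alphabet that grows with $n$, and raised the problem of a superexponential separation over a fixed alphabet. The same order of growth is claimed for four letters in \cite{Fr08}; see \cite[Section 4.2]{AY} for a discussion of these results. This leaves two questions:
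\begin{enumerate}[label=$\bullet$]
\item Is $n^{2}$ the correct exponent?
\item Can it be reached over a fixed alphabet?
\end{enumerate}

\begin{Remark}\label{R:Winter}
The difficulty lies in the second question. Winter \cite{Wi}, building on quantum fingerprinting \cite{BCWW}, constructed $2^{\Omega(d^{2})}$ mixed states in dimension $d$, each with a test that accepts it and rejects all the others with high probability. If each of these states gets its own letter, then a QFA with $d+O(1)$ states recognizes the words consisting of two equal letters. Over a fixed alphabet, however, the fingerprint has to be built a few bits at a time. Moreover, the error has to be bounded on \emph{all} words, including those that do not follow the intended format.
\end{Remark}

\subsection{The optimal separation}

The answer to both questions is yes. Theorem \ref{T:Main} gives, for every $\eps>0$ and all large $n$, a finite language over two letters which has an $n$-state QFA with error $\eps$, while all of its NFAs have $2^{\Omega(n^{2})}$ states.

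The automata are of a simple kind: the initial state is mixed, and each letter acts by a single contraction. The following table shows that neither mixedness nor noninvertibility can be dropped.
\begin{center}
\begin{tabular}{c|c|c|c}
Initial state & Letters act by & Worst-case DFA size & Reference\\
\hline\hline
pure & unitaries or contractions & $2^{\Theta(n)}$ & \cite{AF}\\
mixed & unitaries & $2^{O(n\log n)}$ & Proposition \ref{P:Groups}\\
mixed & contractions or channels & $2^{\Theta(n^{2})}$ & Theorem \ref{T:Main}
\end{tabular}
\end{center}

\begin{Remark}
Chen and Wu \cite{CW} recently found quadratic costs for simulating QFAs by probabilistic automata with a strict cutpoint. There the acceptance probabilities may come arbitrarily close to the cutpoint, so this is a different problem.
\end{Remark}

\subsection{Fingerprints and counter machines}

The proof has three steps.
\begin{enumerate}
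\item We assign unitaries of size $d$ to strings of $\Omega(d^{2})$ bits. The unitary of a string is the product of the unitaries of its two halves, with a random unitary in between. Using one random object per level of a binary tree is familiar from Wegman--Carter hashing \cite{WC} and Nisan's generator \cite{Ni}.
\item The $O(\log d)$ random unitaries have geometrically growing sizes, so they fit into one block diagonal matrix. The fingerprint then becomes a word in a bounded number of gates, and a fixed counter machine prints this word.
\item The input lists the run of this machine, and the automaton verifies it. Randomized verification of such runs goes back to \cite{Fr81,CL}, and we compare counters by random phases as in \cite{AF,AN}. A separate register for these phases would multiply the dimension by an unbounded factor. We therefore apply them to the fingerprint register itself, and a correct input undoes them. This is in the spirit of computing with one clean qubit \cite{KL} and of catalytic computation \cite{BCKLS}.
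\end{enumerate}
Steps (a) and (b) are in Section \ref{S:Fingerprints}, and step (c) is in Section \ref{S:Verify}.

\subsection{Further directions}

We leave the following open.
\begin{enumerate}
\item Our unitaries come from the probabilistic method. Can they be made explicit?
\item What is the largest separation for general QFAs over one letter?
\item Can the bound in the second row of the table be lowered to $2^{O(n)}$?
\end{enumerate}

\section{Quantum automata and their size}

Background on the models below can be found in \cite{AY}.

\begin{Notation}
All Hilbert spaces are complex and finite-dimensional. For a $d\times d$ matrix $A$ we write $\tau(A)=\tr(A)/d$ and $\|A\|_{2}=\tau(A^{*}A)^{1/2}$. A \emph{contraction} is a matrix of operator norm at most one. Throughout, $0<\eps<\frac12$.
\end{Notation}

\subsection{Channels and contractions}

\begin{Definition}
A \emph{QFA} with $n$ states over an alphabet $\Sigma$ consists of an $n$-dimensional Hilbert space $H$, a density matrix $\rho$, an orthogonal projection $P$, and a completely positive trace preserving map (a \emph{channel}) $\Phi_{a}$ for each $a\in\Sigma$. The word $w=a_{1}\cdots a_{l}$ is accepted with probability
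\[
p(w)=\tr\big(P\,\Phi_{a_{l}}\circ\dots\circ\Phi_{a_{1}}(\rho)\big).
\]
The QFA \emph{recognizes $L$ with error $\eps$} if $p(w)\geq1-\eps$ for $w\in L$ and $p(w)\leq\eps$ for $w\notin L$.
\end{Definition}

In \cite{AY}, preparing $\rho$ and changing to an eigenbasis of $P$ are the operations on the two end-markers.

\begin{Definition}
A \emph{contractive automaton} has a contraction $K_{a}$ in place of each $\Phi_{a}$. We put $K_{w}=K_{a_{l}}\cdots K_{a_{1}}$ and $p(w)=\tr(PK_{w}\rho K_{w}^{*})$.
\end{Definition}

\begin{Lemma}\label{L:Channel}
A contractive automaton of dimension $n$ has the same acceptance probabilities as a QFA with $n+1$ states.
\end{Lemma}

\begin{proof}
Add a basis vector $\ket{\bot}$, extend $K_{a}$, $\rho$ and $P$ by zero, and take
\[
\Phi_{a}(A)=K_{a}AK_{a}^{*}+\tr\big((1-K_{a}^{*}K_{a})A\big)\ket{\bot}\langle\bot|.\qedhere
\]
\end{proof}

\begin{Remark}
One can also dilate $K_{a}$ to a unitary on $H\oplus H$ and declare the second summand to be rejecting. Thus, contractive automata are Kondacs--Watrous automata \cite{KW} started in a mixed state.
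\end{Remark}

\begin{Lemma}\label{L:Binary}
Let $\Sigma=\{0,\dots,k-1\}$, and let $\varphi\colon\Sigma^{*}\to\{\mathtt{a},\mathtt{b}\}^{*}$ be the injective homomorphism with $\varphi(j)=\mathtt{a}^{j}\mathtt{b}\mathtt{a}^{k-j}$. For every contractive automaton of dimension $n$ over $\Sigma$ there is one of dimension $2kn$ over $\{\mathtt{a},\mathtt{b}\}$ which accepts $\varphi(w)$ with probability $p(w)$, and all words outside of $\varphi(\Sigma^{*})$ with probability zero.
\end{Lemma}

\begin{proof}
Tensor $H$ with the space with basis $\ket{i,j}$, where $i\in\{0,1\}$ and $0\leq j<k$. Let
\begin{gather*}
\mathtt{a}\colon\ket{i,j}\otimes\xi\mapsto\ket{i,j+1}\otimes\xi\quad(j<k-1),\qquad
\ket{1,k-1}\otimes\xi\mapsto\ket{0,0}\otimes\xi,\\
\mathtt{b}\colon\ket{0,j}\otimes\xi\mapsto\ket{1,j}\otimes K_{j}\xi,
\end{gather*}
and let the letters act by zero in the remaining cases. Each letter sends distinct summands to distinct summands, so it acts by a contraction. Start and accept in the summand $\ket{0,0}\otimes H$.
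\end{proof}

Our lower bound uses a fooling set, see e.g.\ \cite{Bi}.

\begin{Lemma}\label{L:Fooling}
Let $w'_{x}$ and $w''_{x}$, for $x\in I$, be words such that $w'_{x}w''_{y}\in L$ if and only if $x=y$. Then every NFA for $L$ has at least $|I|$ states.
\end{Lemma}

\begin{proof}
Fix an accepting run on each $w'_{x}w''_{x}$ and record its state after $w'_{x}$. If these states agree for $x$ and $y$, then $w'_{x}w''_{y}$ is accepted.
\end{proof}

\subsection{Upper bounds for monoids and for groups}

The next result is \cite[Theorem 4.6]{AY}. We include the short proof, which is Rabin's packing argument \cite{Ra}.

\begin{Proposition}\label{P:Upper}
If an $n$-state QFA recognizes $L$ with error $\eps$, then $L$ has a DFA with at most $\big(1+\frac{1}{1-2\eps}\big)^{n^{2}}$ states.
\end{Proposition}

\begin{proof}
Channels do not increase the trace norm of Hermitian matrices. Hence, two words with different residual languages lead to density matrices whose difference has trace norm at least $2(1-2\eps)$. These matrices lie in the unit ball of a real normed space of dimension $n^{2}$. Now compare volumes.
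\end{proof}

Automata whose letters act invertibly stay far below this bound.

\begin{Proposition}\label{P:Groups}
Suppose that a contractive automaton of dimension $n\geq71$, with all $K_{a}$ unitary, recognizes $L$ with error $\eps$. Then $L$ has a DFA with at most $(n+1)!\,C^{n}$ states, where $C$ depends only on $\eps$.
\end{Proposition}

\begin{proof}
The closure $G$ of $\{K_{w}\}$ is a closed submonoid of $\UU(n)$, and hence a compact Lie group. By continuity, $f(g)=\tr(Pg\rho g^{*})$ takes no value in $(\eps,1-\eps)$ on $G$. Every residual language of $L$ has the form $L_{g}=\{w\mid f(K_{w}g)>\frac12\}$ with $g\in G$. We have $L_{g}=L_{g'}$ if $g$ and $g'$ lie in the same component of $G$, and also if $\|g-g'\|<\frac12-\eps$ in operator norm.

A compact Lie group has a finite subgroup $F$ meeting every component, cf.\ \cite[Lemme 5.11]{BS}. For $n\geq71$ a finite subgroup of $\UU(n)$ has an abelian normal subgroup of index at most $(n+1)!$, by \cite{Co}. Diagonalizing this subgroup of $F$, we can divide each of its cosets into at most $C^{n}$ sets of diameter less than $\frac12-\eps$.
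\end{proof}

\section{Unitary fingerprints}\label{S:Fingerprints}

\begin{Notation}
From now on we fix an integer $h\geq4/\eps$ and put $\delta=1/h$. The parameter $q\geq1$ will tend to infinity, and $T=2^{q}$. Constants may depend on $h$, but not on $q$.
\end{Notation}

\subsection{Doubling}

We use concentration of measure in the following form, see \cite[Corollary 17]{MM}. There is an absolute constant $\gamma_{0}>0$ such that, if $f\colon\UU(d)\to\mathbb{R}$ is $\lambda$-Lipschitz for the unnormalized Hilbert--Schmidt norm and $V$ is Haar distributed, then
\[
\Pr\big[|f(V)-\mathbb{E}f(V)|\geq t\big]\leq2\exp(-\gamma_{0}dt^{2}/\lambda^{2}).
\]

\begin{Lemma}\label{L:Mixing}
Let $\gamma=\gamma_{0}/16$. For $A,B\in\UU(d)$ and Haar distributed $V\in\UU(d)$ we have
\[
\Pr\big[|\tau(V^{*}AVB)-\tau(A)\tau(B)|>t\big]\leq4\exp(-\gamma t^{2}d^{2}).
\]
\end{Lemma}

\begin{proof}
Schur's lemma gives $\mathbb{E}(V^{*}AV)=\tau(A)1$. By Cauchy--Schwarz, $V\mapsto\tau(V^{*}AVB)$ is $2d^{-1/2}$-Lipschitz. Apply the above bound to its real and imaginary parts, with $t/2$ in place of $t$.
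\end{proof}

Fix an even number $d_{0}$ with $\gamma\delta^{2}d_{0}^{2}\geq12$, and put $d_{j}=2^{\lceil j/2\rceil}d_{0}$. Then
\begin{equation}\label{E:Size}
\gamma\delta^{2}d_{j}^{2}\geq12\cdot2^{j}.
\end{equation}
Whenever $a$ divides $b$, we view $\UU(a)$ as a subgroup of $\UU(b)$ by repeating a matrix along the diagonal. This preserves $\tau$. In particular, $Z=\operatorname{diag}(1,-1)$ belongs to every $\UU(d_{j})$.

\begin{Definition}
Given $V_{j}\in\UU(d_{j})$ for $j\geq1$, we define the \emph{fingerprint} $U_{x}\in\UU(d_{j})$ of a string $x$ of $2^{j}$ bits by
\[
U_{0}=1,\qquad U_{1}=Z,\qquad U_{xx'}=U_{x'}V_{j}U_{x}\quad\text{for }x,x'\in\{0,1\}^{2^{j-1}}.
\]
\end{Definition}

\begin{Example}
For four bits we get $U_{x}=Z^{x_{4}}V_{1}Z^{x_{3}}V_{2}Z^{x_{2}}V_{1}Z^{x_{1}}$. In general, let $\nu(t)$ be one plus the $2$-adic valuation of $t$. For $x\in\{0,1\}^{T}$, induction gives
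\begin{equation}\label{E:Ruler}
U_{x}=Z^{x_{T}}V_{\nu(T-1)}Z^{x_{T-1}}\cdots V_{\nu(2)}Z^{x_{2}}V_{\nu(1)}Z^{x_{1}}.
\end{equation}
\end{Example}

\begin{Proposition}\label{P:Doubling}
The $V_{j}$ can be chosen such that $|\tau(U_{y}^{*}U_{x})|\leq\delta$ for all $j\geq0$ and all distinct $x,y\in\{0,1\}^{2^{j}}$.
\end{Proposition}

\begin{proof}
The case $j=0$ holds since $\tau(Z)=0$. Suppose that $V_{1},\dots,V_{j-1}$ have been chosen. For distinct strings $xx'$ and $yy'$ of length $2^{j}$, split into halves, we have
\[
\tau(U_{yy'}^{*}U_{xx'})=\tau(V_{j}^{*}AV_{j}B),\quad\text{where }A=U_{y'}^{*}U_{x'}\text{ and }B=U_{x}U_{y}^{*}.
\]
The matrices $A$ and $B$ do not involve $V_{j}$.

\emph{Case $x=y$ or $x'=y'$.} One of $A$ and $B$ is the identity, and we get the normalized trace of the other. The bound holds by induction, for every $V_{j}$.

\emph{Case $x\neq y$ and $x'\neq y'$.} Now $|\tau(A)\tau(B)|\leq\delta^{2}\leq\delta/2$. Take $V_{j}$ Haar distributed. By Lemma \ref{L:Mixing} with $t=\delta/2$, and by \eqref{E:Size}, the bound fails with probability at most $4\exp(-3\cdot2^{j})$.

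There are at most $4^{2^{j}}$ pairs of strings. The total failure probability is thus at most $(16e^{-3})^{2^{j}}<1$.
\end{proof}

We fix such $V_{j}$ for the rest of the paper.

\subsection{A bounded number of gates}

Put
\[
m=4hd_{q},\qquad m'=d_{1}+\dots+d_{q},\qquad d=m+m'.
\]
Each value occurs at most twice among the $d_{j}$, so $m'\leq4d_{q}=\delta m$. In particular, $d\in\Theta(\sqrt{T})$. Write $\C^{d}=\C^{m}\oplus\C^{m'}$, with bases $(f_{a})_{a\in\Z/m\Z}$ and $(f'_{b})_{b\in\Z/m'\Z}$.

\begin{Definition}
Let $S$ send $f_{a}$ to $f_{a+1}$ and fix $\C^{m'}$. Let $S'$ send $f'_{b}$ to $f'_{b+1}$ and fix $\C^{m}$. Let $X$ exchange $f_{0}$ and $f'_{0}$ and fix the other basis vectors. Finally, let
\[
Y=1\oplus(V_{1}\oplus\dots\oplus V_{q}),\qquad\hat{Z}=Z\oplus1.
\]
We write $\Gamma=\{1,S^{\pm1},S'^{\pm1},X,Y^{\pm1}\}$, and regard $\Gamma$ also as a set of eight symbols.
\end{Definition}

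The summand of $\C^{m'}$ on which $Y$ acts as $V_{j}$ is called \emph{slot $j$}. It starts at position $o_{j}=d_{1}+\dots+d_{j-1}$. The transposition of $f_{a}$ and $f'_{b}$ is
\begin{equation}\label{E:Swap}
S^{a}S'^{b}XS'^{-b}S^{-a}.
\end{equation}
For $0\leq i<m/d_{j}$, let $X_{j,i}$ be the product of the transpositions \eqref{E:Swap} with $a=id_{j}+l$ and $b=o_{j}+l$, for $0\leq l<d_{j}$. It exchanges slot $j$ with the $i$th block of $d_{j}$ coordinates of $\C^{m}$. Hence, for $\sigma=\pm1$, the product
\begin{equation}\label{E:Commutator}
Y^{-\sigma}X_{j,i}Y^{\sigma}X_{j,i}
\end{equation}
acts as $V_{j}^{\sigma}$ on this block, as $V_{j}^{-\sigma}$ on slot $j$, and as the identity elsewhere.

Let $\hat{V}_{j}$ be the product of \eqref{E:Commutator} over all $i$, with $\sigma=1$. The product with $\sigma=-1$ is then $\hat{V}_{j}^{-1}$. Define $\hat{U}_{x}$ by putting hats on all factors of \eqref{E:Ruler}, and let
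\[
W_{x,y}=\hat{U}_{y}^{*}\hat{U}_{x}\in\UU(d)\quad\text{for }x,y\in\{0,1\}^{T}.
\]

\begin{Lemma}\label{L:Trace}
We have $W_{x,x}=1$, and $|\tau(W_{x,y})|\leq2\delta$ for $x\neq y$.
\end{Lemma}

\begin{proof}
The matrix $\hat{U}_{x}$ acts as $U_{x}$ on $\C^{m}$, and its action on $\C^{m'}$ does not depend on $x$. Thus, $W_{x,y}=U_{y}^{*}U_{x}\oplus1$. For $x\neq y$ its trace has absolute value at most $\delta m+m'\leq2\delta d$.
\end{proof}

Next, we turn a small trace into a small acceptance probability. Operators on $\C^{d}$ act on $E=\C^{h}\otimes\C^{d}$ through the second factor.

\begin{Lemma}\label{L:Projector}
There is an orthogonal projection $P_{0}$ of rank $d$ on $E$ such that $\rho_{0}=P_{0}/d$ has the following properties.
\begin{enumerate}
\item $\tr(A\rho_{0})=\tau(A)$ for every operator $A$ on $\C^{d}$.
\item $\tr(P_{0}W_{x,y}\rho_{0}W_{x,y}^{*})$ equals $1$ for $x=y$, and is at most $4\delta$ for $x\neq y$.
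\end{enumerate}
\end{Lemma}

\begin{proof}
For $R_{1},\dots,R_{h}\in\UU(d)$ consider the isometry $J\colon\C^{d}\to E$ with $J\xi=h^{-1/2}\sum_{i}\ket{i}\otimes R_{i}\xi$, and let $P_{0}=JJ^{*}$. Then $J^{*}AJ=\frac1h\sum_{i}R_{i}^{*}AR_{i}$, which gives (a) and the case $x=y$. For $W=W_{x,y}$ with $x\neq y$ we get
\[
\tr(P_{0}W\rho_{0}W^{*})=\|J^{*}WJ\|_{2}^{2}=\delta+\frac{1}{h^{2}}\sum_{i\neq j}\tau\big((R_{i}R_{j}^{*})^{*}W^{*}(R_{i}R_{j}^{*})W\big).
\]
Take the $R_{i}$ independent and Haar distributed, so that $R_{i}R_{j}^{*}$ is Haar distributed for $i\neq j$. By Lemmas \ref{L:Mixing} and \ref{L:Trace}, a summand exceeds $4\delta^{2}+\delta$ in absolute value with probability at most $4\exp(-\gamma\delta^{2}d^{2})$. Since $d\geq hd_{q}$, this is at most $4\exp(-12h^{2}T)$ by \eqref{E:Size}. There are at most $h^{2}4^{T}$ tuples $(i,j,x,y)$, so some choice of the $R_{i}$ works for all of them. Finally, $2\delta+4\delta^{2}\leq4\delta$.
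\end{proof}

\subsection{Counter machines}

\begin{Definition}
A \emph{counter machine} has finitely many states, among them a starting and a halting state, and $r$ counters with values in $\Z_{\geq0}$. The \emph{pattern} of the counters is the vector $\zeta\in\{0,1\}^{r}$ that marks the nonzero ones. A nonhalting state $s$ and a pattern $\zeta$ determine one step of the machine. This step consists of a next state, an increment $\Delta(s,\zeta)\in\{-1,0,1\}^{r}$ of the counters, and an output symbol in $\Gamma\cup\{?\}$.
\end{Definition}

The symbol $?$ is a placeholder for a bit. The machine never sees that bit.

\begin{Proposition}\label{P:Machine}
There is a counter machine, independent of $q$, whose run from the counter values $(q,0,\dots,0)$ has the following properties.
\begin{enumerate}
\item It halts after $N=2^{O(q)}$ steps, with all counters equal to zero.
\item Its output $g_{1},\dots,g_{N}$ contains exactly $2T$ question marks, and the $T$th and the $(T+1)$th of them are not adjacent.
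\item If the question marks are replaced, in order, by $\hat{Z}^{x_{1}},\dots,\hat{Z}^{x_{T}},\hat{Z}^{y_{T}},\dots,\hat{Z}^{y_{1}}$, then $g_{N}\cdots g_{1}=W_{x,y}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\mathsf{V}(j,\sigma)$ be the routine which, for $i=0,\dots,m/d_{j}-1$, prints the factors of \eqref{E:Commutator} from right to left, expanding $X_{j,i}$ by \eqref{E:Swap}. Its output multiplies to $\hat{V}_{j}^{\sigma}$. The machine runs this program:
\begin{enumerate}[label=(\roman*)]
\item For $t=1,\dots,T$: print $?$ and, if $t<T$, call $\mathsf{V}(\nu(t),1)$.
\item Print $1$.
\item For $t=T,\dots,1$: print $?$ and, if $t>1$, call $\mathsf{V}(\nu(t-1),-1)$.
\item Empty all counters and halt.
\end{enumerate}
All auxiliary steps print $1$. Then (b) is clear, and (c) follows from \eqref{E:Ruler}.

The program uses a fixed number of nested loops and of integer variables, each at most $d+T$. Given $q$ and the constants $h$ and $d_{0}$, all quantities in it are computed by copying, adding, comparing, doubling and halving with remainder. A counter machine with a few spare counters performs each of these operations in $O(d+T)$ steps, see e.g.\ \cite{Mi}. Hence, $N$ is polynomial in $d+T$, which gives (a).
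\end{proof}

\section{Verification and the main theorem}\label{S:Verify}

We fix the machine of Proposition \ref{P:Machine}, and let $r$ be its number of counters.

\subsection{Transcripts}

We encode runs as paths in a finite graph, in which every step of the machine is split into $h$ phases.

\begin{Definition}
The vertex set $\mathcal{V}$ consists of two vertices $\vin$ and $\vout$, and of the tuples $v=(s,\zeta,b,i)$. Here $s$ is a nonhalting state, $\zeta=\zeta(v)$ is a pattern, $i\in\{1,\dots,h\}$ is the \emph{phase}, and $b$ is a bit which must be $0$ unless $(s,\zeta)$ prints $?$. The \emph{gate} $g(v)$ is the symbol printed by $(s,\zeta)$, where $?$ is read as $\hat{Z}^{b}$. The vertex $\vin$ has phase $h$ and gate $1$, and $\zeta(\vin)=\zeta(\vout)=0$.

The edges $e$ and their increments $\Delta(e)$ are as follows.
\begin{enumerate}
\item From $\vin$ to each vertex of phase $1$ whose state is the starting state, with increment $(q,0,\dots,0)$.
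\item From $(s,\zeta,b,i)$ to $(s,\zeta,b,i+1)$ for $i<h$, with increment $0$.
\item From $(s,\zeta,b,h)$ to each vertex of phase $1$ whose state is the next state of $(s,\zeta)$, with increment $\Delta(s,\zeta)$. If the next state is the halting state, then the edge goes to $\vout$ instead.
\end{enumerate}
For $e\colon v\to v'$ let $\kappa(e)=\zeta(v)+\Delta(e)-\zeta(v')$. The alphabet $\Sigma$ consists of the edges and of $r$ \emph{counter letters} $\mathtt{c}_{1},\dots,\mathtt{c}_{r}$.
\end{Definition}

Neither $\mathcal{V}$ nor $\Sigma$ depends on $q$.

\begin{Definition}
A word is \emph{well-formed} if it has the shape
\[
w=e_{0}C_{1}e_{1}C_{2}\cdots C_{M}e_{M},
\]
where the edges $e_{t}\colon v_{t}\to v_{t+1}$ form a path from $v_{0}=\vin$ to $v_{M+1}=\vout$, and $C_{t}$ is a word in those $\mathtt{c}_{j}$ for which $\zeta(v_{t})_{j}=1$. Let $\ell_{t}\in\Z_{\geq0}^{r}$ count the letters of $C_{t}$, and let $\ell_{0}=0$. The \emph{defects} of $w$ are
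\[
k_{t}=\ell_{t}+\kappa(e_{t})-\ell_{t+1}\in\Z^{r}\quad\text{for }0\leq t<M.
\]
A \emph{transcript} is a well-formed word all of whose defects vanish.
\end{Definition}

The block $C_{t}$ stands for the counter values $c_{t}=\zeta(v_{t})+\ell_{t}$. The pattern of $c_{t}$ is automatically $\zeta(v_{t})$, and $k_{t}=0$ means $c_{t+1}=c_{t}+\Delta(e_{t})$. By induction, a transcript therefore lists the run from Proposition \ref{P:Machine}, with each nonhalting configuration repeated $h$ times. In particular, $M=hN$, and the length of a transcript is at most
\[
\Lambda=1+hN(1+q+rN)=2^{O(q)}.
\]
The only freedom lies in the order of the letters within each $C_{t}$, and in the $2T$ bits at the question marks. If these bits are $x_{1},\dots,x_{T},y_{T},\dots,y_{1}$, then we say that the transcript has \emph{type} $(x,y)$.

\begin{Definition}
Let $L_{q}\subset\Sigma^{*}$ be the finite set of transcripts of type $(x,x)$, for $x\in\{0,1\}^{T}$.
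\end{Definition}

\begin{Lemma}\label{L:Split}
There are words $w'_{x}$ and $w''_{x}$, for $x\in\{0,1\}^{T}$, such that $w'_{x}w''_{y}\in L_{q}$ if and only if $x=y$.
\end{Lemma}

\begin{proof}
Take the transcript of type $(x,y)$ whose blocks $C_{t}$ are sorted. Fix a step of the run strictly between the $T$th and the $(T+1)$th question mark, and cut the transcript right after the edge that enters this step. The run does not depend on the bits, so the prefix depends only on $x$ and the suffix only on $y$.
\end{proof}

\subsection{Random phases}

Put $\Lambda'=h^{2}\Lambda$. For diagonal matrices $D_{1},\dots,D_{r}\in\UU(d)$ and $k\in\Z^{r}$, we write $D^{k}$ for the product of the $D_{j}$ raised to the entries of $k$, and
\[
F(k)=\frac1h\sum_{\alpha=0}^{h-1}D^{\alpha k}.
\]
Note that $F(0)=1$.

\begin{Lemma}\label{L:Phases}
For all large $q$, the $D_{j}$ can be chosen such that $\|F(k)\|_{2}^{2}\leq2\delta$ whenever $0<\|k\|_{\infty}\leq2\Lambda'$.
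\end{Lemma}

\begin{proof}
Choose all diagonal entries independently and uniformly from the unit circle. For $k\neq0$, the diagonal entries of $D^{k}$ are again independent and uniform. Hoeffding's inequality for the real and imaginary parts gives
\[
\Pr\big[|\tau(D^{k})|>\delta\big]\leq4\exp(-\delta^{2}d/4).
\]
There are $2^{O(q)}$ vectors $k$ with $\|k\|_{\infty}\leq2h\Lambda'$, whereas $d\geq2^{q/2}$. So, for large $q$, we can arrange that $|\tau(D^{k})|\leq\delta$ for all nonzero such $k$. For $0<\|k\|_{\infty}\leq2\Lambda'$ we then get
\[
\|F(k)\|_{2}^{2}=\delta+\frac{1}{h^{2}}\sum_{\alpha\neq\alpha'}\tau\big(D^{(\alpha-\alpha')k}\big)\leq2\delta.\qedhere
\]
\end{proof}

From now on $q$ is large and the $D_{j}$ are as in this lemma.

\subsection{The automaton}

The $D_{j}$ need not commute with the gates, so we will not test the defect of an edge on which a gate is applied. This is the reason for the phases. The automaton picks a random phase $\mu$, applies the gates in this phase, and tests the defects in the other $h-1$ phases.

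\begin{Definition}\label{D:Automaton}
The contractive automaton $\mathcal{A}_{q}$ over $\Sigma$ acts on
\[
\C^{\mathcal{V}}\otimes\C^{h}\otimes(\C^{h}\otimes\C^{h})\otimes E.
\]
The first factor holds a vertex. The second holds the \emph{mode} $\mu\in\Z/h\Z$, which never changes. Then come two \emph{test registers}, with basis $\ket{\alpha,\beta}$ for $0\leq\alpha,\beta<h$. Let $u=h^{-1/2}\sum_{\alpha}\ket{\alpha}$. In mode $\mu$ we put $\chi(i)=0$ if $i\equiv\mu\bmod h$, and $\chi(i)=1$ otherwise.
\begin{enumerate}
\item The letter $\mathtt{c}_{j}$ acts by zero at a vertex $v$ with $\zeta(v)_{j}=0$. If $\zeta(v)_{j}=1$ and $v$ has phase $i$, then it keeps the vertex and acts by
\[
\ket{\alpha,\beta}\otimes\xi\mapsto\ket{\alpha,\beta}\otimes D_{j}^{\chi(i)\beta-\chi(i-1)\alpha}\xi.
\]
\item The letter $e\colon v\to v'$ acts by zero at all vertices other than $v$. At $v$, of phase $i$, it changes the vertex to $v'$ and does the following, in this order.
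\begin{enumerate}[label=(\roman*)]
\item It projects the first test register onto $\C u$.
\item If $\chi(i)=1$, it applies $\ket{\alpha,\beta}\otimes\xi\mapsto\ket{\alpha,\beta}\otimes D^{\beta\kappa(e)}\xi$. If $\chi(i)=0$, it applies $g(v)$ to $E$.
\item It exchanges the two test registers.
\end{enumerate}
\item In addition, every letter multiplies by the \emph{damping factor} $\sqrt{1-\delta/\Lambda}$.
\end{enumerate}
Initially, the vertex is $\vin$, the mode is uniformly random, the test registers are in the state $u\otimes u$, and $E$ is in the state $\rho_{0}$. The accepting projection is $\ket{\vout}\langle\vout|\otimes1\otimes1\otimes P_{0}$.
\end{Definition}

All letters act by contractions. The dimension of $\mathcal{A}_{q}$ is $|\mathcal{V}|h^{4}d\in O(\sqrt{T})$.

Fix a mode and a well-formed word. Let $\chi_{t}$ be the value of $\chi$ at the phase of $v_{t}$. Let $G_{t}=g(v_{t})$ if $\chi_{t}=0$, and $G_{t}=1$ otherwise. For $\xi\in E$ put $\xi_{t}=G_{t}\cdots G_{0}\xi$. In the next lemma we leave out the vertex, the mode and the damping factors.

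\begin{Lemma}\label{L:Run}
Let $0\leq t\leq M$ and suppose that $k_{0}=\dots=k_{t-1}=0$. Start with the vector $u\otimes u\otimes\xi$.
\begin{enumerate}
\item After the letter $e_{t}$, the vector is
\[
h^{-1/2}\sum_{\alpha}\ket{\alpha}\otimes u\otimes D^{\chi_{t}\alpha(\ell_{t}+\kappa(e_{t}))}\xi_{t}.
\]
\item If $t<M$, then after the letter $e_{t+1}$ the vector has norm $\|F(\chi_{t}k_{t})\xi_{t}\|$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $t=0$, claim (a) is the definition of the action of $e_{0}$. Assume (a) for some $t<M$. The phase increases by one modulo $h$ from $v_{t}$ to $v_{t+1}$. Thus, the block $C_{t+1}$ applies $D^{(\chi_{t+1}\beta-\chi_{t}\alpha)\ell_{t+1}}$ to the component at $\ket{\alpha,\beta}$. Since the $D_{j}$ commute, the result is
\[
h^{-1}\sum_{\alpha,\beta}\ket{\alpha,\beta}\otimes D^{\chi_{t+1}\beta\ell_{t+1}}D^{\alpha\chi_{t}k_{t}}\xi_{t}.
\]
Step (i) of the letter $e_{t+1}$ turns this into
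\[
u\otimes h^{-1/2}\sum_{\beta}\ket{\beta}\otimes D^{\chi_{t+1}\beta\ell_{t+1}}F(\chi_{t}k_{t})\xi_{t}.
\]
Steps (ii) and (iii) are unitary, so (b) follows.

Now let $k_{t}=0$, so that $F(\chi_{t}k_{t})=1$. If $\chi_{t+1}=1$, then step (ii) contributes $D^{\beta\kappa(e_{t+1})}$, and $\xi_{t+1}=\xi_{t}$. If $\chi_{t+1}=0$, then the vector is $u\otimes u\otimes\xi_{t}$, and step (ii) replaces $\xi_{t}$ by $\xi_{t+1}$. In both cases step (iii) gives (a) for $t+1$.
\end{proof}

\begin{Proposition}\label{P:Correct}
The automaton $\mathcal{A}_{q}$ recognizes $L_{q}$ with error $4\delta$.
\end{Proposition}

\begin{proof}
We go through all $w\in\Sigma^{*}$.

\emph{Words that are not well-formed.} Such a word does not lead from $\vin$ to $\vout$, so $p(w)=0$.

\emph{Words longer than $\Lambda'$.} The damping gives $p(w)\leq(1-\delta/\Lambda)^{\Lambda'}\leq e^{-h}\leq\delta$.

\emph{Well-formed words of length at most $\Lambda'$ with a nonzero defect.} Let $t$ be minimal with $k_{t}\neq0$. Then $\|k_{t}\|_{\infty}\leq\Lambda'+q+2\leq2\Lambda'$. Exactly one mode has $\chi_{t}=0$, and it is chosen with probability $\delta$. Consider any other mode, and put $G=G_{t}\cdots G_{0}\in\UU(d)$. The letters after $e_{t+1}$ cannot increase norms. So, by Lemmas \ref{L:Run}(b), \ref{L:Projector}(a) and \ref{L:Phases}, the acceptance probability in this mode is at most
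\[
\tr\big(G^{*}F(k_{t})^{*}F(k_{t})G\rho_{0}\big)=\|F(k_{t})\|_{2}^{2}\leq2\delta.
\]
Hence, $p(w)\leq3\delta$.

\emph{Transcripts of type $(x,y)$.} The vector $\ell_{M}+\kappa(e_{M})=c_{M}+\Delta(e_{M})$ consists of the final counter values, so it is zero. By Lemma \ref{L:Run}(a), the final vector is $u\otimes u\otimes\xi_{M}$. In each mode, every step of the machine has exactly one phase in which its gate is applied. Thus, $\xi_{M}=W_{x,y}\xi$ by Proposition \ref{P:Machine}(c), and
\[
p(w)=(1-\delta/\Lambda)^{|w|}\tr(P_{0}W_{x,y}\rho_{0}W_{x,y}^{*}).
\]
Since $|w|\leq\Lambda$, Lemma \ref{L:Projector}(b) shows that this is at least $1-\delta$ for $x=y$, and at most $4\delta$ for $x\neq y$.
\end{proof}

\subsection{The size of quantum automata over two letters}

We can now put the pieces together.

\begin{Theorem}\label{T:Main}
For every $0<\eps<\frac12$ there is $c>0$ such that, for all large $n$, there is a finite language $L\subset\{\mathtt{a},\mathtt{b}\}^{*}$, with words of length polynomial in $n$, satisfying the following.
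\begin{enumerate}
\item The language $L$ is recognized with error $\eps$ by a contractive automaton of dimension less than $n$, and by a QFA with at most $n$ states.
\item Every NFA for $L$, and hence every DFA for $L$, has at least $2^{cn^{2}}$ states.
\end{enumerate}
Consequently, over every alphabet with at least two letters, converting an $n$-state QFA with error $\eps$ into a DFA or an NFA costs $2^{\Theta(n^{2})}$ states in the worst case.
\end{Theorem}

\begin{proof}
Recall that $4\delta\leq\eps$ and that $\Sigma$ does not depend on $q$. By Proposition \ref{P:Correct} and Lemma \ref{L:Binary}, there is a constant $C$ such that, for all large $q$, a contractive automaton of dimension less than $C2^{q/2}$ recognizes $\varphi(L_{q})$ with error $\eps$. Take the largest $q$ with $C2^{q/2}\leq n$, and let $L=\varphi(L_{q})$. Its words have length $2^{O(q)}=n^{O(1)}$, and (a) follows from Lemma \ref{L:Channel}.

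Since $\varphi$ is an injective homomorphism, Lemmas \ref{L:Split} and \ref{L:Fooling} show that every NFA for $L$ has at least $2^{T}$ states. By maximality of $q$ we have $T=2^{q}>n^{2}/(2C^{2})$, which proves (b).

For larger alphabets, let the additional letters act by zero. The matching upper bound is Proposition \ref{P:Upper}.
\end{proof}

\begin{Conclusion}
Two contractions acting on a mixed state of dimension $n$ can accumulate $\Omega(n^{2})$ bits of classical state, with bounded error on every input. This is the most that arbitrary channels can do over any alphabet. By Proposition \ref{P:Groups}, a group of unitaries cannot get beyond $O(n\log n)$ bits.
\end{Conclusion}

\end{document}
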